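\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\mb}[4]{\begin{pmatrix} #1 & #2\\ #3 & #4\end{pmatrix}}
\newcommand{\bs}{\backslash}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
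\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\A{{\mathbf A}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}

\begin{document}
\title[The Kohnen--Skoruppa integral by counting modulo $p$]{The integral of Kohnen and Skoruppa by counting modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack and Shah showed that an adelic form of the Kohnen--Skoruppa integral represents the Spin $L$-function of every cuspidal automorphic representation of $\PGSp_4$. We give a shorter proof. The generating series of Hecke operators behind their argument is replaced by four linear relations, found by counting lines and Lagrangian planes in $\F_p^4$. One calculation covers all discriminants and all primes.
\end{abstract}

\maketitle

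\section{Introduction}
Kohnen and Skoruppa \cite{ks} expressed the Spin $L$-function of a holomorphic Siegel eigenform of genus two as a convolution against a form in the Maass space. Pollack and Shah \cite{ps} extended this to a cusp form $\phi$ in any cuspidal automorphic representation $\pi$ of $G=\GSp_4$ with trivial central character. To a nonzero square-free integer $D$ they attach a subgroup $H=\GL_{2,L}^*$, where $L=\Q[\sqrt D]$, and a series $P_D^\alpha$ summed over $H(\Q)\bs G(\Q)$. They multiply $\phi$ by a Klingen Eisenstein series and study two integrals of the product: $I(\phi,s)$, taken over $G$ against $P_D^\alpha$, and $J(\phi,s)$, taken over $H$. Their main theorem says that, for suitable data, each is $L^S(\pi,\Spin,2s-\frac12)$ times an Archimedean integral. For holomorphic forms of level one they also evaluate the Archimedean factor of $I$.

Our aim is a simpler proof of these two results, \cite[Theorems 3.8 and 3.9]{ps}. They are Theorems \ref{thm:main} and \ref{thm:hol} below, with no added hypothesis on $\pi$, $\phi$ or $D$.

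The difficulty lies at the unramified primes, because the integrals unfold to a model that is not unique. Following Piatetski-Shapiro and Rallis \cite{psr}, the proof in \cite{ps} first derives Shimura's formula \cite{shimura} for the generating series of all integral Hecke operators. It then computes a Fourier coefficient of that series and the corresponding coefficient of the local datum $\alpha_p$, and matches the two. A further matching of cosets, with cases according to $D$ modulo $4$ and the prime, passes from $I$ to $J$. Pollack \cite{pollack} later used Clifford algebras to streamline this method and extend it to spin similitude groups. His argument keeps the generating series and its Fourier coefficient, and evaluates both through a volume computation based on the Cartan decomposition.

We use none of these steps. First, $H$ is the centralizer of an endomorphism $\sqrt D$, and lattices over a local maximal order are free. It follows in a few lines that the unramified local integrals for $I$ and $J$ coincide. Second, the local integral for $J$ is a sum, over ideals, of geometric series in the Siegel $U_p$-operator. This operator preserves the span of four explicit vectors. Its action on them comes from one count: in $\F_p^4$, a line outside a given Lagrangian lies in exactly $p$ Lagrangians transverse to the given one. Summing the geometric series gives the Spin Euler factor times a M\"obius sum, and the sum over ideals cancels the latter. We need no explicit Satake transform, spherical function or Bessel function.

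Several ideas here are older. The shape of the local identity is due to Andrianov, who proved it for Fourier coefficients of holomorphic forms \cite[Chapter 2]{a1}. For Bessel models it is contained in Sugano's formula \cite{sugano}, and it underlies the integral of Piatetski-Shapiro \cite{psh}. Lemma \ref{lem:factor} is in substance the genus two case of Andrianov's factorization of Hecke polynomials \cite{a2}. Viewing $U_p$ as a shift on directed edges of the building is familiar from Ihara-type zeta functions; see Fang, Li and Wang \cite{flw}. We assume none of these results. Our contribution is their short derivation, in the form needed here, and its use together with the reduction of $I$ to $J$. The unfolding and the choices of ramified and Archimedean data are those of \cite{ps}, in condensed form, and the passage to an Euler product is that of \cite{psr}. Beyond structure theory we quote only Satake's theorem, in the form stated in Section \ref{subsec:models}, and the standard convergence and growth properties of cusp forms, Eisenstein series, Tate integrals and automorphic Euler products.

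Section \ref{sec:global} sets up the groups and integrals. Section \ref{sec:main} unfolds the integrals and deduces the main theorem from two local statements, which are proved in Sections \ref{sec:unram} and \ref{sec:ram}. Section \ref{sec:hol} treats holomorphic forms, and the appendix checks absolute convergence.

\section{Global constructions}\label{sec:global}
We describe the objects of \cite[\S2]{ps} in coordinates that do not depend on $D$ modulo $4$.

\subsection{Groups and embeddings}
Let $W_4$ be the space of row vectors with symplectic basis $e_1,e_2,f_1,f_2$, so $\langle e_i,f_j\rangle=\delta_{ij}$. The group $G=\GSp_4$ acts on the right, with similitude $\nu$ and center $Z$. The Siegel parabolic $P=MU$ stabilizes the span of $f_1,f_2$, and the Klingen parabolic $Q$ stabilizes the span of $f_2$. For a symmetric $2\times2$ matrix $B$, a scalar $\lambda$ and $y\in\GL_2$, put
\[u(B)=\mb{1_2}{B}{}{1_2},\qquad t(\lambda)=\mb{\lambda1_2}{}{}{1_2},\qquad d(y)=\mb{y}{}{}{{}^ty^{-1}}.\]

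Fix a nonzero square-free integer $D$ and let $L=\Q[x]/(x^2-D)$; thus $L\cong\Q\times\Q$ when $D=1$. The maximal order is $\cO_L=\Z[\omega]$, where $\omega=(1+\sqrt D)/2$ if $D\equiv1\pmod4$ and $\omega=\sqrt D$ otherwise. Write $\tau(x+y\omega)=y$. Identify $W_4$ with $L^2$ by
\[e_1=(1,0),\qquad e_2=(-\bar\omega,0),\qquad f_1=(0,\omega),\qquad f_2=(0,1).\]
Then $\Z^4=\cO_L^2$ and $\langle w,w'\rangle=\tau(\det(w,w'))$. The $L$-linear elements of $G$ form the group $H=\GL_{2,L}^*$ of matrices over $L$ with determinant in $\mathbf G_m$, and $\nu=\det$ on $H$. Its upper unipotent subgroup is $N=H\cap U$. Its diagonal elements are the products $m(\xi)t(\lambda)$, where $m(\xi)=\diag(\bar\xi,\xi)$, and the modulus character of its Borel subgroup takes the value $|\lambda|^2$ on such an element.

Let $\psi$ be the character of $\Q\bs\A$ with $\psi_\infty(x)=e^{2\pi ix}$ and conductor $\Z_p$ at every prime. Define
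\[T=\mb{\Nm\omega}{\frac12\tr\omega}{\frac12\tr\omega}{1},\qquad \chi(u(B))=\psi(\tr(TB)).\]
Here $T$ is the matrix of the norm form in the basis $\omega,1$. For $f=(0,\eta)=y_1f_1+y_2f_2$, the transvection $u_\eta(x)\colon w\mapsto w+x\langle w,f\rangle f$ is $u(B)$ with $B=(xy_iy_j)$. Hence
\begin{equation}\label{eq:transvection}\chi(u_\eta(x))=\psi(x\Nm\eta).\end{equation}
These transvections generate $U$, and $m(\xi)^{-1}u_\eta(x)m(\xi)=u_{\xi\eta}(x/\Nm\xi)$. So conjugation by $m(\xi)$ fixes $\chi$.

\subsection{The special function $P_D^\alpha$}
Let $V_5$ be the space of self-adjoint endomorphisms of $W_4$ of trace zero, with the action $v\cdot g=g^{-1}vg$. With $\epsilon=\mm{0}{1}{-1}{0}$, its elements are
\[v(A,R,C)=\mb{\epsilon R}{-C\epsilon}{A\epsilon}{-R\epsilon}\qquad(A,C\text{ scalars},\ R\text{ symmetric}),\]
and $v(A,R,C)^2$ is the scalar $AC-\det R$. Set
\[v_D=v(0,T,0),\qquad V_5(\Z)=V_5\cap\bigl(M_4(\Z)+\Z\cdot\tfrac12\tr\omega\bigr).\]
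The endomorphism $v_D$ is multiplication by $\omega-\frac12\tr\omega$. It therefore lies in $V_5(\Z)$ and has stabilizer $H$. Sending $w_1\wedge w_2$ to $w\mapsto\langle w,w_2\rangle w_1-\langle w,w_1\rangle w_2$ identifies the space $\wedge_0^2W_4\otimes\nu^{-1}$ of \cite{ps}, its lattice and its vector $v_D$ with ours.

The $2\times2$ identities $\epsilon y+{}^ty\epsilon=\tr(y)\epsilon$ and $y\epsilon\,{}^ty=\det(y)\epsilon$ give
\begin{equation}\label{eq:action}v_D\cdot u(B)t(\lambda)d(y)=\det(y)^{-1}\,v\bigl(0,\ {}^tyTy,\ -\lambda^{-1}\tr(TB)\bigr).\end{equation}
In particular $N=\{u(B):\tr(TB)=0\}$.

Let $\alpha=\alpha_\infty\alpha_f$ with $\alpha_f=\prod_p\alpha_p$. Each $\alpha_p$ is a Schwartz--Bruhat function on $V_5(\Q_p)$, and for almost all $p$ it is the characteristic function of $V_5(\Z_p)$. We allow $\alpha_\infty$ to be any continuous function on $v_D\cdot G(\R)$ with
\begin{equation}\label{eq:decay}|\alpha_\infty(v)|\ll(1+\|v\|)^{-6},\end{equation}
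for instance a Schwartz function. The series
\[P_D^\alpha(g)=\sum_{\delta\in H(\Q)\bs G(\Q)}\alpha(v_D\cdot\delta g)\]
is dominated by a sum over a lattice of rank five, so it converges absolutely and has moderate growth.

\subsection{The global integrals}
For a factorizable Schwartz--Bruhat function $\Phi$ on $W_4(\A)$ and $\mathrm{Re}(s)>1$, put
\[f^\Phi(g,s)=|\nu(g)|^{2s}\int_{\A^\times}\Phi(xf_2g)|x|^{4s}\,d^\times x,\qquad E(g,s,\Phi)=\sum_{\gamma\in Q(\Q)\bs G(\Q)}f^\Phi(\gamma g,s).\]
Let $\pi$ be a cuspidal automorphic representation of $\PGSp_4(\A)$ and $\phi$ a smooth vector in its space, so that $\phi$ and all its derivatives decrease rapidly. Define
\begin{align*}
I(\phi,s)&=\int_{Z(\A)G(\Q)\bs G(\A)}E(g,s,\Phi)P_D^\alpha(g)\phi(g)\,dg,\\
J(\phi,s;g)&=\int_{Z(\A)H(\Q)\bs H(\A)}E(hg,s,\Phi)\phi(hg)\,dh,\qquad J(\phi,s)=J(\phi,s;1).
\end{align*}
Both converge even with absolute values inside the series. We give volume one to groups of $\Z_p$-points and to adelic quotients of unipotent groups. Unfolding $P_D^\alpha$ yields
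\begin{equation}\label{eq:IfromJ}I(\phi,s)=\int_{H(\A)\bs G(\A)}\alpha(v_D\cdot g)J(\phi,s;g)\,dg.\end{equation}

\section{Main theorems}\label{sec:main}
By \eqref{eq:IfromJ}, it is enough to unfold and evaluate $J(\phi,s;g)$.

\subsection{Unfolding}
Write $\phi_\chi(g)=\int_{U(\Q)\bs U(\A)}\chi^{-1}(u)\phi(ug)\,du$.

\begin{proposition}\label{prop:unfold}
For $g\in G(\A)$ and $\mathrm{Re}(s)>3/2$,
\begin{equation}\label{eq:unfold}J(\phi,s;g)=\int_{N(\A)\bs H(\A)}|\nu(hg)|^{2s}\Phi(f_2hg)\phi_\chi(hg)\,dh.\end{equation}
\end{proposition}

\begin{proof}
The right side converges absolutely by Lemma \ref{lem:conv}. The Eisenstein series is a sum over the lines in $W_4(\Q)$, which we group into $H(\Q)$-orbits. The line $\Q f_2$ has stabilizer $Z(\Q)t(\Q^\times)N(\Q)$. Fourier expansion on the one-dimensional group $U/N$ gives
\[\int_{N(\Q)\bs N(\A)}\phi(ng)\,dn=\sum_{\lambda\in\Q^\times}\phi_\chi(t(\lambda)g),\]
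the constant term being zero by cuspidality. So the orbit of $\Q f_2$ contributes the integral of $f^\Phi(hg,s)\phi_\chi(hg)$ over $Z(\A)N(\A)\bs H(\A)$. This is the right side of \eqref{eq:unfold}. If $L$ is a field, there is no other orbit.

If $D=1$, the idempotents of $L$ split $W_4$ into symplectic planes $W'\oplus W''$; write $f_2=f'+f''$. The lines in $W'$ and the lines in $W''$ form two more orbits, and by symmetry we treat only the first. Let $U'$ be the unipotent radical of the stabilizer of $\Q f'$ in $G$. Its center $N'$ consists of the transvections along $f'$, and $U'/N'\cong W''$. The subgroup $N'\times\SL(W'')$ of $H$ fixes $f'$, so the contribution of this orbit has an inner integral
\[\int_{\SL(W'')(\Q)\bs\SL(W'')(\A)}\phi_{N'}(hg')\,dh,\]
where $\phi_{N'}$ is the constant term along $N'$. Expand $\phi_{N'}$ along $U'/N'$, indexing characters by $W''(\Q)$ through the symplectic form. The zeroth coefficient vanishes by cuspidality. The other indices form the orbit of $f''$ under $\SL(W'')(\Q)$, with stabilizer the group $N''(\Q)$ of transvections along $f''$. The rapid decay of the derivatives of $\phi$ lets us unfold this sum. We then meet the integral of the $f''$-th coefficient over $N''(\Q)\bs N''(\A)$. Its character is trivial on $U'\cap U$, and $(U'\cap U)N''=U$, so this integral vanishes by cuspidality.
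\end{proof}

For $g\in G(\R)$, let $J_\infty(\phi,s;g)$ be the integral in \eqref{eq:unfold} taken over $N(\R)\bs H(\R)$, with $\Phi_\infty$ in place of $\Phi$. Put $\alpha_{\chi,\infty}(g)=\int_{N(\R)\bs U(\R)}\chi(u)\alpha_\infty(v_D\cdot ug)\,du$. The Archimedean integrals of \cite{ps} are $J_\infty(\phi,s)=J_\infty(\phi,s;1)$ and
\begin{equation}\label{eq:Iinf}
\begin{aligned}
I_\infty(\phi,s)&=\int_{U(\R)Z(\R)\bs G(\R)}f^\Phi_\infty(g,s)\alpha_{\chi,\infty}(g)\phi_\chi(g)\,dg\\
&=\int_{H(\R)\bs G(\R)}\alpha_\infty(v_D\cdot g)J_\infty(\phi,s;g)\,dg.
\end{aligned}
\end{equation}
The two expressions agree because both are iterated forms of one integral over $N(\R)Z(\R)\bs G(\R)$, which converges absolutely by Lemma \ref{lem:conv}.

\subsection{Non-unique models}\label{subsec:models}
Let $p$ be a prime, $K_p=G(\Z_p)$, and $K_p(n)$ the principal congruence subgroup modulo $p^n$. An unramified representation $\pi_p$ of $\PGSp_4(\Q_p)$ is the spherical constituent of a principal series $\mathcal I(\theta)$. Here $\theta$ is an unramified character of the diagonal torus, trivial on $Z$, and we use normalized induction from a Borel subgroup inside $P$. By definition
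\[L(\pi_p,\Spin,s)=\prod_{i=1}^4(1-\gamma_ip^{-s})^{-1},\]
where the $\gamma_i$ are the values of $\theta$ on the four Weyl conjugates of $t(p)$. We use the following part of Satake's theorem \cite{satake}: the eigenvalue of a spherical Hecke operator on the $K_p$-fixed line of $\mathcal I(\theta)$, and hence of $\pi_p$, is a Weyl-invariant Laurent polynomial in $\theta$.

Let $\cV$ be any smooth representation of $G(\Q_p)$ on which the center acts trivially. A \emph{$(U,\chi)$-functional} is a linear form $\ell$ on $\cV$ with $\ell(u\varphi)=\chi(u)\ell(\varphi)$ for $u\in U(\Q_p)$. Set
\[J_p(\ell,\varphi,s)=\int_{N(\Q_p)\bs H(\Q_p)}|\nu(h)|^{2s}\Phi_p(f_2h)\ell(h\varphi)\,dh.\]

\begin{theorem}\label{thm:unram}
Let $p$ be any prime, and let $\Phi_p$ and $\alpha_p$ be the characteristic functions of $\Z_p^4$ and $V_5(\Z_p)$.
\begin{enumerate}
\item The function $g\mapsto\alpha_p(v_D\cdot g)$ is the characteristic function of $H(\Q_p)K_p$.
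\item If $\varphi_0\in\cV^{K_p}$ has the spherical Hecke eigenvalues of $\pi_p$, then for every $(U,\chi)$-functional $\ell$,
\[J_p(\ell,\varphi_0,s)=\ell(\varphi_0)L(\pi_p,\Spin,2s-\tfrac12).\]
This holds as an identity of power series in $p^{-2s}$, and hence wherever both sides converge absolutely.
\end{enumerate}
\end{theorem}

By (1), the local integral $I_p$ of \cite{ps} equals $J_p$, so this covers both parts of \cite[Theorem 3.3]{ps}. At the remaining primes we use the following.

\begin{proposition}\label{prop:ram}
Given $n\ge1$, there are a $K_p(3n)$-invariant function $\Phi_p$, a function $\alpha_p$, and a compactly supported measure $\beta_p$ on $U(\Q_p)$ with these properties.
\begin{enumerate}
\item The function $g\mapsto\alpha_p(v_D\cdot g)$ is supported on $H(\Q_p)K_p(3n)$ and has integral $1$ over $H(\Q_p)\bs G(\Q_p)$.
\item If $\varphi\in\cV$ is fixed by $K_p(n)$, then $\beta_p\varphi$ is fixed by $K_p(3n)$, and $J_p(\ell,\beta_p\varphi,s)=\ell(\varphi)$ for every $(U,\chi)$-functional $\ell$.
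\end{enumerate}
\end{proposition}

\subsection{Main theorems}

\begin{theorem}[Pollack--Shah]\label{thm:main}
Let $\phi$ be a cusp form in a cuspidal automorphic representation $\pi$ of $\PGSp_4(\A)$, and let $S$ be any finite set of primes such that $K_p$ fixes $\phi$ for $p\notin S$. There are $\alpha_f$, $\Phi_f$ and a cusp form $\phi'$ in $\pi$ such that, for all $\alpha_\infty$ and $\Phi_\infty$ and for $\mathrm{Re}(s)$ large,
\begin{align*}
I(\phi',s)&=I_\infty(\phi,s)\,L^S(\pi,\Spin,2s-\tfrac12),\\
J(\phi',s)&=J_\infty(\phi,s)\,L^S(\pi,\Spin,2s-\tfrac12).
\end{align*}
If $S$ is empty, one can take $\phi'=\phi$.
\end{theorem}

\begin{proof}
Choose $n\geq 1$ so that $K_p(n)$ fixes $\phi$ for all $p\in S$. Use the data of Proposition \ref{prop:ram} on $S$ and those of Theorem \ref{thm:unram} elsewhere, and put $\phi'=(\prod_{p\in S}\beta_p)\phi$. As a representation of $G(\Q_p)$, the space $\cV$ of $\pi$ is a direct sum of copies of $\pi_p$. So $\phi'$ has the Hecke eigenvalues of $\pi_p$ for $p\notin S$.

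Fix $g\in G(\R)$. By absolute convergence, the integral \eqref{eq:unfold} for $\phi'$ is the limit, over finite sets of primes $\Omega\supseteq S$, of the same integral taken only over the places in $\Omega\cup\{\infty\}$. If $g'\in G(\A)$ has trivial component at $p$, then $\varphi\mapsto\varphi_\chi(g')$ is a $(U,\chi)$-functional on $\cV$. We may therefore integrate out one prime at a time. Each $p\in\Omega\setminus S$ produces its Euler factor, and each $p\in S$ removes $\beta_p$. In the limit,
\begin{equation}\label{eq:euler}J(\phi',s;g)=J_\infty(\phi,s;g)\,L^S(\pi,\Spin,2s-\tfrac12).\end{equation}
Taking $g=1$ gives the formula for $J$.

On $G(\A)$, the function $J(\phi',s;\cdot)$ is left invariant under $H(\A)$ and right invariant under $\prod_{p\in S}K_p(3n)\prod_{p\notin S}K_p$. By part (1) of the two local statements, \eqref{eq:IfromJ} reduces to
\[I(\phi',s)=\int_{H(\R)\bs G(\R)}\alpha_\infty(v_D\cdot g)J(\phi',s;g)\,dg.\]
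Now apply \eqref{eq:euler} and \eqref{eq:Iinf}.
\end{proof}

Remark \ref{rem:nonzero} shows that the Archimedean factors can be made nonzero. In the holomorphic case there is an exact formula, which we prove in Section \ref{sec:hol}.

\begin{theorem}[Kohnen--Skoruppa, Pollack--Shah]\label{thm:hol}
Suppose that $\phi$ is attached to a holomorphic Siegel cusp form of level one and weight $r\ge6$, whose Fourier coefficient at $T$ is $a(T)$. For suitable $\alpha_\infty$ and $\Phi_\infty$,
\[I_\infty(\phi,s)=a(T)\pi^{-2s}(4\pi)^{-(2s+r-2)}\Gamma(2s)\Gamma(2s+r-2).\]
With unramified data at every prime, $I(\phi,s)$ is this function times $L(\pi,\Spin,2s-\frac12)$.
\end{theorem}

\section{Unramified calculation}\label{sec:unram}
Here we prove Theorem \ref{thm:unram}. Groups stand for their $\Q_p$-points, and we write $K=K_p$, $t=t(p)$, $L_p=L\otimes\Q_p$, $\cO=\cO_L\otimes\Z_p$ and $\Lambda_0=\Z_p^4=\cO^2$. The ring $\cO$ consists of all integral elements of $L_p$. It is a discrete valuation ring or a product of two.

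\begin{proof}[Proof of Theorem \ref{thm:unram}(1)]
Clearly $v_D\cdot HK\subseteq V_5(\Z_p)$. Conversely, let $v_D\cdot g\in V_5(\Z_p)$. Then $\Lambda=\Lambda_0g^{-1}$ is stable under $\omega+x$ for some $x\in\Q_p$. This makes $\omega+x$ integral, so $x\in\Z_p$ and $\Lambda$ is an $\cO$-module. It is therefore free, say $\Lambda=\Lambda_0h$ with $h\in\GL_2(L_p)$. The two descriptions of $\Lambda$ show that its dual lattice is both $\nu(g)\Lambda$ and $\det(h)^{-1}\Lambda$. Hence $\nu(g)\det(h)\in\cO^\times$. After scaling a row of $h$ by a unit we have $h\in H$, and then $hg\in K$.
\end{proof}

\subsection{Four relations}
Call a lattice \emph{special of scale $p^n$} if $p^{-n}\langle\,,\rangle$ is a perfect $\Z_p$-valued pairing on it. These are the lattices $\Lambda_0g$ with $g\in G$ and $|\nu(g)|=p^{-n}$; they have volume $p^{-2n}$. Put $[\Lambda_0g]=g^{-1}\varphi_0\in\cV$. If $\Lambda$ has index $p$ in a special lattice, let $[\Lambda]$ be the sum of $[\Lambda']$ over all special $\Lambda'$ containing $\Lambda$ with index $p$. For both kinds of lattice,
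\[g[\Lambda]=[\Lambda g^{-1}],\qquad[p\Lambda]=[\Lambda].\]

For a nonzero proper subspace $y$ of $\Lambda_0/p\Lambda_0=\F_p^4$, let $\Lambda_y$ be its preimage and write $[y]=[\Lambda_y]$. We use $l$ for lines and $z$ for Lagrangian planes. Each line lies in $p+1$ Lagrangians. The $\Lambda_z$ are exactly the special lattices of scale $p$ that contain $p\Lambda_0$, so $[l]=\sum_{z\supset l}[z]$. A $K$-invariant finite sum of special lattices is a spherical Hecke operator. Thus, for two Hecke eigenvalues $\kappa_1,\kappa_2$ of $\pi_p$,
\begin{equation}\label{eq:totals}\sum_z[z]=\kappa_1\varphi_0,\qquad\sum_l[l]=(p+1)\kappa_1\varphi_0,\qquad\sum_l[l^\perp]=\kappa_2\varphi_0.\end{equation}

Let $F$ be the Lagrangian spanned by $f_1$ and $f_2$, so that $\Lambda_F=\Lambda_0t$. Define three vectors and an operator by
\[a=[F],\qquad b=\sum_{l\subset F}[l],\qquad c=\sum_{l\subset F}[l^\perp],\qquad\cU=\sum_Bu(B)t,\]
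where $B$ runs over a fixed set of representatives for $\Sym_2(\Z_p)$ modulo $p$.

\begin{lemma}\label{lem:relations}
We have
\begin{align*}
\cU\varphi_0&=\kappa_1\varphi_0+pa-b,&\cU a&=p^3\varphi_0,\\
\cU b&=p\kappa_2\varphi_0-pc,&\cU c&=p(p+1)\kappa_1\varphi_0-pb.
\end{align*}
\end{lemma}

\begin{proof}
Let $g=u(B)t$, and let $z$ be the row space of $(1_2,-B)$ modulo $p$. As $B$ varies, $z$ runs once through the $p^3$ Lagrangians transverse to $F$. Right multiplication by $g^{-1}$ carries the chain
\[p\Lambda_0\subset\Lambda_F\subset\Lambda_0\qquad\text{to}\qquad\Lambda_z\subset\Lambda_0\subset p^{-1}\Lambda_z.\]
Now $b$ is the sum over the lattices strictly between $p\Lambda_0$ and $\Lambda_F$, and $c$ is the sum over those strictly between $\Lambda_F$ and $\Lambda_0$. Therefore
\[g\varphi_0=[z],\qquad ga=\varphi_0,\qquad gb=\sum_{l\subset z}[l^\perp],\qquad gc=\sum_{l\subset z}[l].\]
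Sum over $B$. The formula for $\cU a$ is immediate. The sum $b$ counts $F$ itself $p+1$ times and every other Lagrangian meeting $F$ once, so $\cU\varphi_0=\kappa_1\varphi_0-(b-pa)$.

A line inside $F$ lies in no transverse Lagrangian. A line $l\not\subset F$ lies in exactly $p$ of them, because the only Lagrangian through $l$ that meets $F$ is $l+(l^\perp\cap F)$. So $\cU b=p\sum_{l\not\subset F}[l^\perp]$ and $\cU c=p\sum_{l\not\subset F}[l]$, and \eqref{eq:totals} finishes the proof.
\end{proof}

For an indeterminate $X$, set
\[\Psi=(1-p^2X^2)(\varphi_0+pXa)-X(b-pXc)\in\cV[X].\]

\begin{lemma}\label{lem:factor}
We have $(1-X\cU)\Psi=\prod_{i=1}^4(1-p^{3/2}\gamma_iX)\,\varphi_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:relations},
\begin{align*}
(1-X\cU)(\varphi_0+pXa)&=(1-\kappa_1X-p^4X^2)\varphi_0+Xb,\\
(1-X\cU)(b-pXc)&=\bigl(p^2(p+1)\kappa_1X^2-p\kappa_2X\bigr)\varphi_0+(1-p^2X^2)b.
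\end{align*}
In $(1-X\cU)\Psi$ the terms in $b$ cancel. What remains is $\cE(X)\varphi_0$, where $\cE$ is a polynomial of degree four with $\cE(0)=1$ whose coefficients are fixed polynomials in $\kappa_1,\kappa_2$.

To identify $\cE$, we may therefore take $\cV=\mathcal I(\theta)$ and let $\varphi_0$ be the spherical vector with $\varphi_0(1)=1$. For any $\varphi\in\mathcal I(\theta)$ we have $(\cU\varphi)(1)=p^3\varphi(t)=p^{3/2}\theta(t)\varphi(1)$. Evaluating at $1\in G$ shows that $1-p^{3/2}\theta(t)X$ divides $\cE$. By Weyl invariance, so does every $1-p^{3/2}\gamma_iX$. This determines $\cE$ on the dense set of $\theta$ for which the $\gamma_i$ are distinct, and hence for all $\theta$ by continuity.
\end{proof}

\subsection{Applying the functional}
Let $\ell$ be a $(U,\chi)$-functional. If $\Lambda$ is special of scale $p^n$ and contains $(0,\eta)$, then $u_\eta(x)$ stabilizes $\Lambda$ for all $x\in p^{-n}\Z_p$. By \eqref{eq:transvection},
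\begin{equation}\label{eq:support}\ell([\Lambda])=0\quad\text{unless}\quad\Nm\eta\in p^n\Z_p\ \text{ for all }(0,\eta)\in\Lambda.\end{equation}
Taking $\Lambda=\Lambda_0t^n$ and $\eta=1$ gives $\ell(t^{-n}\varphi_0)=0$ for $n\ge1$. In particular $\ell(a)=0$.

For an ideal $\fa\subseteq\cO$ of finite index $\Nm\fa$, choose a generator $\xi$ and write $m(\fa)=m(\xi)$. The vector $m(\fa)\varphi_0$ does not depend on this choice. Let $\mu$ be the M\"obius function on such ideals.

\begin{lemma}\label{lem:mobius}
With $X=p^{-1-2s}$,
\[\ell(\Psi)=\sum_{\fd}\mu(\fd)(\Nm\fd)^{-2s}\ell(m(\fd)\varphi_0).\]
\end{lemma}

\begin{proof}
Identify $F$ with $\cO/p\cO$. Let $l\subset F$ be a line, spanned by the image of $f=(0,\eta)$ with $\eta\in\cO\setminus p\cO$. A nonzero element of the two-dimensional algebra $\cO/p\cO$ spans an ideal exactly when it is not a unit. Thus $p\mid\Nm\eta$ if and only if $l=\fp/p\cO$ for an ideal $\fp$ of norm $p$. We claim that in this case
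\begin{equation}\label{eq:values}\ell([l])=p\,\ell(m(\bar\fp)\varphi_0),\qquad\ell([l^\perp])=p\,\ell(\varphi_0),\end{equation}
and that otherwise both values are zero.

Consider $[l]=\sum_{z\supset l}[z]$. If $p\nmid\Nm\eta$, then $\ell$ kills every term by \eqref{eq:support}. Suppose that $l=\fp/p\cO$. The term $z=F$ contributes $\ell(a)=0$. The other $p$ Lagrangians through $l$ are permuted transitively by the transvections along a vector of $F\setminus l$. These lift to $U(\Z_p)$, where $\chi$ is trivial, so the $p$ terms contribute equally. One of them is the lattice $\bar\fp\oplus\fp=\Lambda_0m(\fp)$, and $m(\fp)^{-1}\varphi_0=m(\bar\fp)\varphi_0$ because the center acts trivially. This proves the claim for $[l]$.

For $[l^\perp]$, choose $e\in\Lambda_0$ with $\langle e,f\rangle=1$. The special lattices in this sum are self-dual. They correspond to the $p+1$ lines in the plane $\Lambda_{l^\perp}^\vee/\Lambda_{l^\perp}$, which has basis $e,f/p$. The lattice belonging to $f/p$ contains $(0,\eta/p)$ and $(0,1+\eta/p)$. If both $\eta/p$ and $1+\eta/p$ had integral norm, then $\eta/p$ would have integral trace too and would lie in $\cO$. So this lattice contributes zero by \eqref{eq:support}. The lattice belonging to $e+xf/p$ is $\Lambda_0u_\eta(x/p)$. Hence
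\[\ell([l^\perp])=\sum_{x\bmod p}\psi(-x\Nm\eta/p)\,\ell(\varphi_0),\]
which proves the rest of the claim.

Summing \eqref{eq:values} over $l\subset F$ computes $\ell(b)$ and $\ell(c)$. Since $pX=p^{-2s}$, we get
\[\ell(\Psi)=\ell(\varphi_0)-p^{-2s}\sum_{\Nm\fp=p}\ell(m(\fp)\varphi_0)+(k-1)p^{-4s}\ell(\varphi_0),\]
where $k\in\{0,1,2\}$ is the number of ideals of norm $p$. Finally, $k-1=\mu(p\cO)$ and $m(p\cO)\varphi_0=\varphi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unram}(2)]
Each $\ell_\fa=\ell\circ m(\fa)$ is again a $(U,\chi)$-functional. Since $f_2m(\xi)t^n=(0,\xi)$, the Iwasawa decomposition of $H$ gives
\[J_p(\ell,\varphi_0,s)=\sum_\fa(\Nm\fa)^{-2s}\sum_{n\in\Z}p^{(2-2s)n}\ell_\fa(t^n\varphi_0).\]
The terms with $n<0$ vanish. For $n\ge0$, the operator $\cU^n$ is a sum of $p^{3n}$ elements of $U(\Z_p)t^n$, so $\ell_\fa(\cU^n\varphi_0)=p^{3n}\ell_\fa(t^n\varphi_0)$. With $X=p^{-1-2s}$, Lemma \ref{lem:factor} shows that the inner sum is
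\[\ell_\fa\bigl((1-X\cU)^{-1}\varphi_0\bigr)=L(\pi_p,\Spin,2s-\tfrac12)\,\ell_\fa(\Psi).\]
By Lemma \ref{lem:mobius} and M\"obius inversion,
\[\sum_\fa(\Nm\fa)^{-2s}\ell_\fa(\Psi)=\sum_{\fa,\fd}\mu(\fd)\Nm(\fa\fd)^{-2s}\ell(m(\fa\fd)\varphi_0)=\ell(\varphi_0).\qedhere\]
\end{proof}

\section{Ramified calculation}\label{sec:ram}
The choices in this section follow \cite[\S5]{ps}. Writing $h=t(\lambda)h_1$ with $h_1\in\SL_2(L_p)$, we have
\begin{equation}\label{eq:split}J_p(\ell,\varphi,s)=\int_{N(\Q_p)\bs\SL_2(L_p)}\Phi_p(f_2h_1)\int_{\Q_p^\times}|\lambda|^{2s-2}\ell(t(\lambda)h_1\varphi)\,d^\times\lambda\,dh_1.\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ram}]
Put $K'=K_p(3n)$. The orbit map from $G$ to the smooth quadric $\{v\in V_5:v^2=v_D^2\}$ is a submersion, since $\dim G-\dim H=4$. So $v_D\cdot K'$ is the intersection of the quadric with a compact open subset of $V_5(\Q_p)$. A suitable multiple $\alpha_p$ of the characteristic function of that subset satisfies (1).

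Let $\beta_p\varphi$ be the average of $\chi^{-1}(u)u\varphi$ over $u=u(B)$ with $B\in p^{-n}\Sym_2(\Z_p)$. It is fixed by $K'$, because $u^{-1}K'u\subseteq K_p(n)$ for these $u$. Moreover, $\ell(t(\lambda)\beta_p\varphi)$ is $\ell(t(\lambda)\varphi)$ times the average of $\psi((\lambda-1)x)$ over $x\in p^{-n}\Z_p$. It therefore equals $\ell(\varphi)$ for $\lambda\in1+p^n\Z_p$ and vanishes for other $\lambda$.

Let $\Phi_p$ be the characteristic function of $f_2+p^{3n}\Z_p^4$. A vector $(\xi,\eta)$ in this set is the bottom row of $\mm{\eta^{-1}}{0}{\xi}{\eta}\in K'\cap\SL_2(L_p)$. So $\Phi_p(f_2h_1)\ne0$ exactly when $h_1\in N(\Q_p)(K'\cap\SL_2(L_p))$. By \eqref{eq:split}, $J_p(\ell,\beta_p\varphi,s)$ is $\ell(\varphi)$ times a positive constant independent of $\ell$, $\varphi$ and $s$. Divide $\Phi_p$ by this constant.
\end{proof}

\begin{remark}\label{rem:nonzero}
Suppose that $\phi_\chi(1)\ne0$, fix $s$ with large real part, and apply \eqref{eq:split} at the real place. Translating $\phi$ on the right by $u_1(x)$, $x\in\R$, multiplies $\phi_\chi(t(\lambda))$ by $e^{2\pi i\lambda x}$. As a function of $x$, the inner integral at $h_1=1$ is then the Fourier transform of a nonzero integrable function, so it is nonzero for some translate of $\phi$. For that translate, a bump function $\Phi_\infty$ at $f_2$ makes $J_\infty$ nonzero. By \eqref{eq:Iinf}, a bump function $\alpha_\infty$ at $v_D$ then makes $I_\infty$ nonzero.

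As observed in \cite{ps}, every $\pi$ has $\phi_\chi(1)\neq0$ for some $D$ and $\phi$. Indeed, Li \cite{li} proved that a nonzero cusp form has a nonzero Fourier coefficient of rank two along $U$, and every nondegenerate binary quadratic form over $\Q$ is equivalent to a multiple of a norm form.
\end{remark}

\section{Holomorphic Siegel modular forms}\label{sec:hol}
It remains to prove Theorem \ref{thm:hol}. Its last assertion follows from the first and from Theorem \ref{thm:main} with $S$ empty, so we need only compute $I_\infty$.

\subsection{Preliminaries}
Write $i$ also for the point $i1_2$ of the Siegel upper half space. Let $K_\infty$ be its stabilizer in $\Sp_4(\R)$ and $j(g,i)$ the usual determinant factor of automorphy. The hypothesis means that $\phi$ is right invariant under $G(\widehat\Z)$ and that
\[\phi(g)=\nu(g)^rj(g,i)^{-r}\sum_{T'>0}a(T')e^{2\pi i\tr(T'g(i))}\qquad(g\in G(\R),\ \nu(g)>0).\]
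For $y\in\GL_2(\R)$ and $Y=y\,{}^ty$, it follows that
\begin{equation}\label{eq:phiinf}\phi_\chi(d(y))=a(T)\det(y)^re^{-2\pi\tr(TY)}.\end{equation}
The element $t(-1)\in G(\Z)$ changes $T$ to $-T$, and $a(-T)=0$. So $\phi_\chi(g)=0$ for $g\in G(\R)$ with $\nu(g)<0$. If $D>0$, then $a(T)=0$ as well and both sides of the theorem vanish. We assume from now on that $D<0$, so that $T$ is positive definite.

\subsection{The function $\alpha_\infty$}
For $v=v(A,R,C)\in V_5(\R)$, put
\[\rho(v)=-\langle(e_1-if_1)v,\ e_2-if_2\rangle=A-C+i\tr R.\]
As in \cite{ps}, take $\alpha_\infty(v)=\overline{\rho(v)}^{\,-r}$. On the orbit of $v_D$ we have $\det R-AC=\det T>0$, and so
\[|\rho(v)|^2=A^2+C^2+\tr(R^2)+2\det T.\]
Thus $\alpha_\infty$ is well defined there and satisfies \eqref{eq:decay}.

The form $\langle wv,w'\rangle$ is alternating in $w,w'$. For $k\in K_\infty$, the element $k^{-1}$ acts on the span of $e_1-if_1$ and $e_2-if_2$ with determinant $j(k,i)$. Hence $\rho(v\cdot k)=j(k,i)\rho(v)$, and $\alpha_{\chi,\infty}\phi_\chi$ is right $K_\infty$-invariant. By \eqref{eq:action} and the residue theorem,
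\begin{equation}\label{eq:alphainf}\alpha_{\chi,\infty}(d(y))=\det(y)^r\int_\R\frac{e^{2\pi ix}\,dx}{(x-i\tr(TY))^r}=\frac{(2\pi i)^r}{(r-1)!}\det(y)^re^{-2\pi\tr(TY)}.\end{equation}

\subsection{The calculation of $I_\infty$}
Take $\Phi_\infty(w)=e^{-\pi\|w\|^2}$, which is $K_\infty$-invariant. Following the change of variables in \cite{ks}, write
\[Y=\mb{y_1}{y_1x}{y_1x}{y_1x^2+y_2}\qquad(y_1,y_2>0,\ x\in\R).\]
Then $\det Y=y_1y_2$, $dY=y_1\,dy_1\,dx\,dy_2$ and $\tr(TY)=y_2+y_1|\omega+x|^2$. Also $\|f_2d(y)\|^2=(Y^{-1})_{22}=y_2^{-1}$, so
\[f_\infty^\Phi(d(y),s)=\pi^{-2s}\Gamma(2s)y_2^{2s}.\]
The first integral in \eqref{eq:Iinf} is now an integral over $Y>0$ against $\det(Y)^{-3}dY$. By \eqref{eq:phiinf} and \eqref{eq:alphainf}, it is a nonzero constant times
\[a(T)\pi^{-2s}\Gamma(2s)\int_0^\infty y_2^{2s+r-3}e^{-4\pi y_2}\,dy_2\ \int_\R\int_0^\infty y_1^{r-2}e^{-4\pi y_1|\omega+x|^2}\,dy_1\,dx.\]
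The integral in $y_2$ equals $(4\pi)^{-(2s+r-2)}\Gamma(2s+r-2)$. The double integral is a positive multiple of $\int_\R|\omega+x|^{2-2r}dx$, which is finite and independent of $s$. Rescaling $\alpha_\infty$ removes the constants and proves Theorem \ref{thm:hol}. \qed

\appendix
\section{Absolute convergence}

\begin{lemma}\label{lem:conv}
Let $\sigma=\mathrm{Re}(s)>3/2$. The integral in \eqref{eq:unfold} and the integral $J_\infty(\phi,s;g)$ converge absolutely, locally uniformly in $g$. The function $f_\infty^\Phi(g,s)\alpha_\infty(v_D\cdot g)\phi_\chi(g)$ is integrable on $N(\R)Z(\R)\bs G(\R)$.
\end{lemma}

\begin{proof}
For $m=\diag(m_1,m_2)\in M(\A)$ put $T_m=m_2^{-1}Tm_1$, and let $k$ vary in a compact subset of $G(\A)$. Then
\[\phi_\chi(mu(B)k)=\psi(\tr(T_mB))\phi_\chi(mk).\]
As a function of $B$, the left side is invariant under a fixed open subgroup of $\Sym_2(\A_f)$, and each of its derivatives at the real place is bounded independently of $m$ and $k$. So $\phi_\chi(mk)$ vanishes unless the finite part of $T_m$ lies in a fixed compact set, and it is $O((1+\|T_m\|_\infty)^{-n})$ for every $n$.

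For $m=m(\xi)t(\lambda)$ we have $T_m=\lambda T$. By the Iwasawa decomposition of $H$, the integral in \eqref{eq:unfold} is dominated by a product of two Tate integrals, one over $\A_L^\times$ with exponent $2\sigma$ and one over $\A^\times$ with exponent $2\sigma-2$. Both converge. The same argument applies to $J_\infty$.

For the last assertion write $g=u(B)t(\lambda)d(y)k$ with $y\in\SL_2(\R)$ and $k\in K_\infty$. The measure is $|\lambda|^{-3}\,dx\,d^\times\lambda\,dy\,dk$, where $x=\tr(TB)$. Put $R={}^tyTy$ and $w=(0,1)\,{}^ty^{-1}$. By \eqref{eq:action}, \eqref{eq:decay} and the bound above, the integrand is at most a constant times
\[|\lambda|^{2\sigma}\|w\|^{-4\sigma}\,(\|R\|+|x/\lambda|)^{-6}\,(1+|\lambda|\,\|R\|)^{-n}.\]
Integrating in $x$ and then in $\lambda$ leaves a constant times $\|R\|^{-3}(\|R\|\,\|w\|^2)^{-2\sigma}$. Since $wR\,{}^tw=1$ and $2\sigma>3$, this is $O((\|R\|\,\|w\|)^{-6})$. The first row of $y$ has norm $\|w\|$, and $wR=(\frac12\tr\omega,1)y$. Also $\|R\|\gg1$, because $\det R=\det T\neq0$. Hence $\|y\|\ll\|R\|\,\|w\|$, and the lemma follows from the integrability of $\|y\|^{-6}$ on $\SL_2(\R)$.
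\end{proof}

\end{document}
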